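\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\mm}{\langle m\rangle}

\begin{document}

\title{Near-optimal local frames for Pauli propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating the axes of each qubit can shorten the list of strings in Pauli propagation, but existing rules for choosing the axes have no approximation guarantee. We show that the frame-dependent (flavour) part of the Shannon entropy of the Pauli spectrum is determined, up to a factor $1+\sqrt2$, by a sum of single-site costs. Minimising these costs independently gives a frame-independent floor and a frame that attains it up to the same factor. Both are computable in polynomial time from the list of strings, for every operator. Any factor below $2$ is NP-hard to achieve, and the eigen-frame of frame-adaptive Pauli propagation can miss the optimum by a factor proportional to the number of qubits. We also introduce a conditional polarisation that bounds the flavour entropy from both sides. It yields a second rule, with a logarithmic approximation factor, whose cost is linear in the number of strings and which applies to matrix product operators as well.
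\end{abstract}

\maketitle

\section{Introduction}
Pauli propagation simulates quantum dynamics by evolving an observable as a truncated list of Pauli strings~\cite{rudolph,begusic}. Its accuracy at fixed memory depends on how concentrated the coefficients are, and its errors have been bounded through the operator stabilizer entropies~\cite{dowling,shao,wang}. These entropies change when the axes of individual qubits are rotated. Pineda-Jim\'enez and Collura~\cite{fapp} split the Shannon entropy of the Pauli spectrum into an occupation part, which no such rotation affects, and a flavour part. Their frame-adaptive Pauli propagation (FAPP) aligns each qubit with the eigenvectors of a $3\times3$ polarisation tensor. On ten-site Ising chains they found that this eigen-frame obtains most of the gain reached by a numerical optimisation of the axes.

For a general operator much less is known. The occupation floor of Ref.~\cite{fapp} can lie far below every frame, its polarisation bound is one-sided, and its optimisation is only known to reach a local optimum. The corresponding method for state vectors leaves global optimality open~\cite{bass}. The measurement entropy minimised over product bases is an established measure of multipartite entanglement~\cite{bravyi,chernyavskiy,enriquez}, which has been evaluated for special states or numerically, and magic minimised over local unitaries has been solved in a two-party setting~\cite{sierant}. Lee, Jiang and Sharma~\cite{lee} learn states that are exactly sparse in an unknown product basis. Their search takes time exponential in the sparsity or in the system size, or quasi-polynomial when the local bases belong to a known finite set. Optimising on-site bases is known to be NP-hard for a different objective, the sign problem~\cite{hangleiter}. We know of no polynomial-time method that is guaranteed to come within a constant factor of the minimal entropy.

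In this work we give such a method and determine the best possible factor to within the interval $[2,1+\sqrt2]$. The idea is to judge the axes of a site by how well its flavour can be predicted from a random subset of the other sites, \emph{left unmeasured}. The resulting cost does not depend on the frames of those sites, so the optimisation decouples. We prove that the sum of these costs is equivalent to the flavour entropy in every frame (Theorem~\ref{thm:floor}) and turn this into an algorithm (Theorem~\ref{thm:alg}). Replacing the unmeasured sites by the outcomes of a fixed measurement gives a cheaper rule and a two-sided polarisation bound (Theorem~\ref{thm:pol}). Finally, we prove that factors below $2$ are NP-hard (Theorem~\ref{thm:hard}). All results are analytical.

\section{Preliminaries}
We use the notation of Ref.~\cite{fapp}. A traceless Hermitian operator on $L$ qubits is written as $\hat O=\sum_{\bm\mu}A_{\bm\mu}\hat\sigma^{\bm\mu}$, with $\mu_j\in\{0,x,y,z\}$ and $\sum_{\bm\mu}A_{\bm\mu}^2=1$. Its Pauli spectrum is $\Pi(\bm\mu)=A_{\bm\mu}^2$. We write $S_1[\Pi]$ for its Shannon entropy and $N_\varepsilon[\Pi]$ for the least number of strings with total weight at least $1-\varepsilon$. The occupation pattern of a string is the set $\bm n=\{j:\mu_j\ne0\}$, its mass is $m=|\bm n|$, and the symbols on $\bm n$ are its flavours. Let $\Pi_\occ(\bm n)$ be the weight of a pattern and $\mm\ge1$ the mean mass. After normalisation, the coefficients with pattern $\bm n$ form a pure \emph{flavour state} $\psi_{\bm n}\in(\mathbb R^3)^{\otimes m}$.

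A local frame $V$ assigns a rotation $R_j\in SO(3)$ to every site and transforms the coefficients by $\bigotimes_j(1\oplus R_j^{\mathsf T})$. Let $X_j$ be the outcome of measuring site $j$ of a flavour state in the basis formed by the columns of $R_j$. The Pauli spectrum $\Pi^V$ in this frame obeys~\cite{fapp}
\begin{equation}
\begin{gathered}
S_1[\Pi^V]=S_1[\Pi_\occ]+S^V_\fl,\\
S^V_\fl=\sum_{\bm n}\Pi_\occ(\bm n)\,S(X_{\bm n})_{\psi_{\bm n}},
\end{gathered}
\label{eq:split}
\end{equation}
where $X_A=(X_j)_{j\in A}$. Our target is $S^*_\fl=\min_VS^V_\fl$. An approximation factor for $S^*_\fl$ implies the same factor for $\min_VS_1[\Pi^V]$.

The polarisation tensor $C_j$ is the reduced density matrix of site $j$ in $\psi_{\bm n}$, summed over the patterns $\bm n\ni j$ with weights $\Pi_\occ(\bm n)$. The eigen-frame diagonalises every $C_j$. The polarisation $\kappa$ is the sum of their largest eigenvalues divided by $\mm$, and Ref.~\cite{fapp} proves
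\begin{equation}
S^{\rm eig}_\fl\le\mm f(\kappa),\quad f(x)=h_2(x)+(1-x)\ln2,
\label{eq:old}
\end{equation}
with $h_2$ the binary entropy.

Throughout, $S(\cdot)$ is the von Neumann entropy of a collection of sites and classical outcomes. In particular, $S(X_j|T)=S(X_jT)-S(T)\in[0,\ln3]$ is the uncertainty of $X_j$ for an observer holding the \emph{quantum} sites $T$. We use strong subadditivity~\cite{liebruskai} and the resulting data-processing inequality. A $q$-subset of a set contains each element independently with probability $q$.

\section{Site costs and a tight floor}
Draw a pattern $\bm n$ from $\Pi_\occ$, put its sites in uniformly random order, and let $T_j$ be the set of sites preceding $j$. We define the \emph{site cost}
\begin{equation}
\phi_j(R_j)=\Ex\,S(X_j|T_j)_{\psi_{\bm n}},
\label{eq:cost}
\end{equation}
where patterns that do not contain $j$ contribute zero. Since $T_j$ is not measured, $\phi_j$ is a function of $R_j$ alone. Averaging over orders is the device behind the Shapley value~\cite{shapley} and the area theorem of coding theory~\cite{area}. Here the side information is quantum, and the main point is that the average also bounds the entropy from above.

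\begin{theorem}\label{thm:floor}
(i) For every operator and every local frame,
\begin{equation}
\sum_j\phi_j(R_j)\;\le\;S^V_\fl\;\le\;(1+\sqrt2)\sum_j\phi_j(R_j).
\label{eq:main}
\end{equation}
(ii) Let $\Phi=\sum_j\min_R\phi_j(R)$, and let $W$ be a frame that minimises each $\phi_j$ separately. Then
\begin{equation}
\Phi\;\le\;S^*_\fl\;\le\;S^W_\fl\;\le\;(1+\sqrt2)\,\Phi.
\label{eq:floor}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Part (ii) follows from (i). By Eq.~\eqref{eq:split}, it suffices to prove (i) for a single pure state, measured in a product basis. Let $H=S(X_{\bm n})$ and define
\begin{equation}
G(q)=\sum_j\Ex\,S(X_j|T),\qquad E(q)=\Ex\,S(B),
\end{equation}
where $T$ is a $q$-subset of $\bm n\setminus\{j\}$ and $B$ is a $q$-subset of $\bm n$. Both are polynomials in $q$, with $G\ge0$ and $E(0)=0$, and purity gives $E(q)=E(1-q)$. We generate the random order by assigning independent uniform times in $[0,1]$ to the sites. Conditioning on the time of site $j$ shows that $\sum_j\phi_j=\int_0^1G(q)\,dq$.

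For each order, the chain rule and data processing give $H=\sum_jS(X_j|X_{T_j})\ge\sum_jS(X_j|T_j)$. This is the lower bound.

For the upper bound, let $A$ be an $s$-subset of $\bm n$ and $B$ its complement. Applying the chain rule in a fixed order and dropping conditions gives Shearer's inequality~\cite{shearer},
\begin{equation}
sH\le\Ex\,S(X_A).
\label{eq:shearer}
\end{equation}
Since $X_A$ is classical, $S(X_A)\le S(X_AB)=S(B)+S(X_A|B)$. Strong subadditivity gives $S(X_A|B)\le\sum_{j\in A}S(X_j|B)$. Given $j\in A$, the set $B$ is a $(1-s)$-subset of the other sites. Hence
\begin{equation}
H\le\frac{E(s)}{s}+G(1-s),\qquad0<s\le1.
\label{eq:family}
\end{equation}

We next express $E$ through $G$, using a standard consequence of purity~\cite{coles}. Let $T$ and $T'$ partition $\bm n\setminus\{j\}$. Every outcome $X_j$ leaves $TT'$ in a pure state, so $S(X_jT)=S(X_jT')$. Therefore
\begin{align*}
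S(X_j|T)-S(X_j|T')&=S(T')-S(T)\\
&=S(T\cup\{j\})-S(T).
\end{align*}
Averaged over $q$-subsets $T$ and summed over $j$, the last expression is the derivative of $E(q)$. Thus
\begin{equation}
E'(q)=G(q)-G(1-q).
\label{eq:dual}
\end{equation}

It remains to average Eq.~\eqref{eq:family} over $s$. Set
\begin{equation}
a=1-\frac1{\sqrt2},\qquad v(s)=\frac12\Big(\frac1s-\frac1{1-s}\Big).
\end{equation}
The function $v$ is odd about $s=1/2$ and decreases from $v(a)=1$ to $v(1-a)=-1$. On $[a,1-a]$ the weight $1+v$ is therefore non-negative, with integral $1-2a=\sqrt2-1$. Integrals without limits below run over this interval. Equation~\eqref{eq:dual}, an integration by parts and the symmetry of $E$ give
\begin{align*}
\int v(s)\,G(1-s)\,ds&=-\frac12\int vE'\,ds\\
&=E(a)+\frac12\int v'E\,ds\\
&=E(a)-\int\frac{E(s)}{2s^2}\,ds .
\end{align*}
Moreover, $(1+v)/s=1/(2s^2)+v$ and $\int vE\,ds=0$, so
\[
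\int(1+v)\,\frac{E(s)}{s}\,ds=\int\frac{E(s)}{2s^2}\,ds .
\]
When Eq.~\eqref{eq:family} is integrated against $1+v$, the two integrals of $E/(2s^2)$ cancel, leaving
\begin{equation}
(\sqrt2-1)H\le E(a)+\int_a^{1-a}G(s)\,ds.
\end{equation}
By Eq.~\eqref{eq:dual}, $E(a)\le\int_0^aG$. The right-hand side is thus at most $\int_0^1G$, and $(\sqrt2-1)^{-1}=1+\sqrt2$. $\square$

The theorem raises the floor of Ref.~\cite{fapp} from $S_1[\Pi_\occ]$ to $S_1[\Pi_\occ]+\Phi$, and the increase can be extensive. For odd $n\ge3$ let
\begin{equation}
\hat\Gamma_n=\big[(\hat\sigma^x)^{\otimes n}+(\hat\sigma^z)^{\otimes n}\big]/\sqrt2,\qquad\hat\Gamma_n^2=\mathds1.
\label{eq:ghz}
\end{equation}
The operator $\hat\Gamma_3^{\otimes L/3}$ has a single pattern, so its occupation floor is zero. Each site precedes its two partners with probability $1/3$, and then $S(X_j|T_j)\ge\ln2$ in every frame. Hence $\Phi\ge(L/3)\ln2$, which equals the entropy in the computational frame. The new floor is exact in this case.

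The proof also locates the eigen-frame within the theory. It minimises $G(0)$, the cost without side information, and Eq.~\eqref{eq:family} at $s=1$ is the inequality from which Eq.~\eqref{eq:old} was derived. The guarantee comes from the values of $s$ near $1/2$.

\section{The algorithm}
\subsection{Minimising the site costs}
The site costs can be evaluated without leaving the sparse representation. Fix $\bm n$, $j$ and $T$. For each flavour $a$ of site $j$, arrange the coefficients of $\psi_{\bm n}$ into a matrix $\Psi^a$, whose rows are labelled by the flavours on $T$ and whose columns by those on the remaining sites. For a list of $N$ strings, at most $N$ rows and $N$ columns occur. With $\Psi_{\bm r}=\sum_ar_a\Psi^a$ and $\mathcal S(\sigma)=-\Tr\,\sigma\ln\sigma$,
\begin{equation}
S(X_j|T)=\sum_{\bm r}\mathcal S\big(\Psi_{\bm r}\Psi_{\bm r}^{\mathsf T}\big)-\mathcal S\Big(\sum_a\Psi^a\Psi^{a\mathsf T}\Big),
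\label{eq:eval}
\end{equation}
where $\bm r$ runs over the three columns of $R_j$. Algorithm~\ref{alg} averages this expression over sampled patterns and orders.

\begin{algorithm}[H]
\caption{Frame from the site costs.}
\label{alg}
\footnotesize
\begin{algorithmic}[1]
\Require list of strings, finite net $\mathcal N\subset SO(3)$, sample size $K$
\State $\hat\phi_j(R)\gets0$ for all $j$ and all $R\in\mathcal N$
\For{each of $K$ samples}
\State draw $\bm n$ from $\Pi_\occ$ and a random order of its sites
\For{$j\in\bm n$ and $R\in\mathcal N$}
\State add $S(X_j|T_j)/K$ to $\hat\phi_j(R)$ \Comment{Eq.~\eqref{eq:eval}}
\EndFor
\EndFor
\State $R_j\gets\arg\min_{R\in\mathcal N}\hat\phi_j(R)$ for all $j$
\State \Return $W=(R_j)_j$ and $\hat\Phi=\sum_j\hat\phi_j(R_j)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $\hat O$ be given as a list of $N$ strings, and let $0<\eta,\delta<1$. For suitable $\mathcal N$ and $K$, Algorithm~\ref{alg} uses $\tilde{\mathcal O}(N^3L^6\eta^{-5})$ arithmetic operations, and with probability at least $1-\delta$ its output satisfies $|\hat\Phi-\Phi|\le\eta$ and
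\begin{equation}
S^W_\fl\le(1+\sqrt2)\,\Phi+\eta\le(1+\sqrt2)\,S^*_\fl+\eta.
\label{eq:alg}
\end{equation}
Here $\tilde{\mathcal O}$ hides powers of $\ln(NL/\eta\delta)$.
\end{theorem}

\noindent\emph{Proof.} Set $\xi=\eta/(8L)$. If $\|R-R'\|\le\tau\le1$ in operator norm, the corresponding states of $X_jT$ are within trace distance $\tau$. By the continuity bound of Ref.~\cite{winter}, their conditional entropies differ by at most $2\tau\ln3+(1+\tau)h_2(\tau/(1+\tau))$. A net of $\tilde{\mathcal O}(\xi^{-3})$ rotations therefore contains, for every $j$, a point within $\xi$ of the minimal value of $\phi_j$.

Each sample lies in $[0,\ln3]$, and we evaluate it to accuracy $\xi/2$. Hoeffding's inequality and a union bound show that $K=\mathcal O(\xi^{-2}\ln(L|\mathcal N|/\delta))$ samples give $|\hat\phi_j-\phi_j|\le\xi$ on the whole net and for all $j$, with probability at least $1-\delta$. Then $\phi_j(R_j)\le\min\phi_j+3\xi$ and $|\hat\Phi-\Phi|\le2L\xi$. Equation~\eqref{eq:alg} follows from Theorem~\ref{thm:floor}, because $3(1+\sqrt2)<8$. There are at most $KL|\mathcal N|$ evaluations of Eq.~\eqref{eq:eval}, each requiring the spectra of four symmetric matrices of size at most $N$. $\square$

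The frame can be used without expanding the operator in full. Fix the first few symbols of a string in the frame $W$. The total weight of the strings with this prefix is computed in $\mathcal O(NL)$ operations: multiply each stored coefficient by the relevant rotation entries, add those with equal suffixes, and sum the squares. For any $\bar S\ge S_1[\Pi^W]$, Markov's inequality shows that the strings of weight below $e^{-\bar S/\varepsilon}$ carry a total weight of at most $\varepsilon$. The others are found, as in Ref.~\cite{km}, by extending prefixes site by site and dropping those below this threshold. At most $e^{\bar S/\varepsilon}$ prefixes survive at each site.

Suppose, for instance, that some unknown frame has $N_{1/L}\le N_*$. Its entropy is at most $\ln2+\ln N_*+L^{-1}\ln4^L=\ln(8N_*)$, and so
\begin{equation}
N_\varepsilon[\Pi^W]\le e^{\eta/\varepsilon}\,(8N_*)^{(1+\sqrt2)/\varepsilon}.
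\end{equation}
At fixed $\varepsilon$, a polynomially short representation is thus found whenever one of this accuracy exists.

Prefix weights also allow exact sampling from $\Pi^V$ for any given $V$. The quantity $-\ln\Pi^V(\bm\mu)$ has mean $S_1[\Pi^V]$ and second moment $\mathcal O(L^2)$, so the entropy of any frame can be estimated in polynomial time. Keeping the better of $W$ and the eigen-frame gives a rule that is never worse than the latter, up to the estimation error.

\subsection{Comparison with the eigen-frame}
No bound like Eq.~\eqref{eq:alg} holds for the eigen-frame, even when $\hat O^2=\mathds1$. Take an odd number $n\ge3$ of qubits and $r$ ancillas, with $n^2\le2^r<2n^2$. Let $\hat P_1,\dots,\hat P_n$ project on distinct computational states of the ancillas, and let
\begin{equation}
\hat O=\Big(\mathds1-\sum_j\hat P_j\Big)\otimes\hat\Gamma_n+\sum_j\hat P_j\otimes\frac{\hat\sigma^x_j+\hat\sigma^z_j}{\sqrt2}.
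\label{eq:example}
\end{equation}
This operator is traceless and squares to the identity, so it is a Heisenberg-evolved Pauli string. It contains $\mathcal O(n^3)$ strings. Every flavour state consists of two strings of equal weight, so $S_\fl=\ln2$ in the computational frame.

With $t=2^{-r}$ and $\bm h=(1,0,1)/\sqrt2$, each of the $n$ qubits has
\begin{equation}
C_j=\tfrac12(1-nt)\,\mathrm{diag}(1,0,1)+t\,\bm h\bm h^{\mathsf T}.
\end{equation}
Its eigenvalues are distinct, and its eigenvectors are the computational axes rotated by $\pi/4$ about $y$. In this frame $\hat\Gamma_n$ becomes $2^{n-1}$ strings of equal weight. The patterns containing $\hat\Gamma_n$ have total weight $1-nt\ge1-1/n$, and hence
\begin{equation}
S^{\rm eig}_\fl\ge(1-1/n)(n-1)\ln2.
\end{equation}
Algorithm~\ref{alg} instead returns $S^W_\fl\le(1+\sqrt2)\ln2+\eta$.

The gap in memory is exponential. The pattern with empty ancillas has weight $(1-nt)^2\ge1-2/n$. For $\varepsilon\ge2/n$, two strings therefore suffice in the computational frame, whereas the eigen-frame needs at least $(1-\varepsilon-2/n)2^{n-1}$. Since $S_1[\Pi_\occ]=\mathcal O(n^{-1}\ln n)$, the frame $W$ needs a number of strings bounded independently of $n$ at fixed $\varepsilon$.

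\subsection{Conditional polarisation}
The cubic cost of Algorithm~\ref{alg} is due to the quantum side information. We obtain a cheaper rule by measuring the preceding sites with a fixed informationally complete measurement, a device used by Brand\~ao and Harrow to construct product-state approximations~\cite{bh}.

Let $\bm a_1,\dots,\bm a_6$ be unit vectors along the six vertex axes of an icosahedron. The matrices $\bm a_i\bm a_i^{\mathsf T}/2$ sum to the identity and define a measurement on $\mathbb R^3$. A \emph{run} draws a pattern from $\Pi_\occ$ and applies this measurement to the sites of $\psi_{\bm n}$ in random order. Just before site $j$ is measured, we record its normalised $3\times3$ density matrix $\tilde C_j$, conditioned on the earlier outcomes. We set $\tilde C_j=0$ for $j\notin\bm n$. The mean of $\tilde C_j$ is $C_j$, so the eigen-frame uses only the first moment. The \emph{conditional polarisation} uses the second:
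\begin{equation}
\tilde\kappa(V)=\frac1{\mm}\sum_j\Ex\sum_a\big(R_j^{\mathsf T}\tilde C_jR_j\big)_{aa}^2\in[\tfrac13,1].
\label{eq:kappa}
\end{equation}
Maximising it is, at each site, a joint diagonalisation~\cite{cardoso} of the recorded matrices.

\begin{theorem}\label{thm:pol}
(i) For every operator and every local frame,
\begin{equation}
\frac{\mm}{5}\big[1-\tilde\kappa(V)\big]\;\le\;S^V_\fl\;\le\;e\,\mm\,f\big(\tilde\kappa(V)\big).
\label{eq:pol}
\end{equation}
(ii) Let $0<\eta<1$ and $x=\min\{2/3,\;5S^*_\fl/\mm+\eta\}$. From a list of $N$ strings one can find, with probability at least $9/10$, a frame $W$ with
\begin{equation}
S^W_\fl\le e\,\mm\,x\ln(2e/x),
\label{eq:log}
\end{equation}
using an expected number $\mathcal O(NL\eta^{-2})$ of operations on strings and $\mathcal O(L\eta^{-3})$ further arithmetic operations. For an operator given as a matrix product of bond dimension $\chi$, the time is polynomial in $L$, $\chi$ and $1/\eta$.
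\end{theorem}

The proof is in Appendix~\ref{app:pol}. Part (i) supplies the converse that Eq.~\eqref{eq:old} lacks: a low value of $\max_V\tilde\kappa$ certifies that \emph{every} frame leaves an extensive flavour entropy. The ordinary polarisation cannot do this, since $\hat\Gamma_n$ has $\kappa=1/2$ and $\mm=n$, but $S^*_\fl\le\ln2$. For $\eta\le S^*_\fl/\mm$, part (ii) gives an approximation factor $\mathcal O(\ln(2+\mm/S^*_\fl))$. This is a constant whenever the optimal entropy per occupied site is bounded away from zero.

\section{Limits on the choice of frame}
We now show that the constant in Theorem~\ref{thm:alg} can be lowered at most to $2$.

\begin{theorem}\label{thm:hard}
Fix $\delta>0$. (i) There is a constant $s>0$ such that it is NP-hard to distinguish $S^*_\fl\le s$ from $S^*_\fl\ge(2-\delta)s$, for operators given as lists of strings of bounded mass. (ii) For general lists, it is NP-hard to approximate $\min_VS_1[\Pi^V]$ within a factor $2-\delta$.
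\end{theorem}

The entropy of a given frame can be estimated efficiently. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomised polynomial-time rule can therefore find frames within a fixed factor below $2$.

The proof combines a flavour state whose entropy halves in special frames with a constraint problem that hides these frames. Let $\ell\ge3$ be odd and $k=2^\ell$, and label $k$ sites by $u\in\Ft^\ell$. Let $\mathcal C$ be the Reed--Muller code of polynomials on $\Ft^\ell$ of degree at most $(\ell-1)/2$. Let $\psi_{\mathcal C}$ be the uniform superposition of its codewords, with the bits $0,1$ represented by the flavours $x,z$. Write $Y$ for the rotation by $\pi/4$ about the $y$ axis. For $\bm b\in\{0,1\}^k$ and rotations $\bm R=(R_u)$, let $c(\bm R;\bm b)$ be the entropy of $(\bigotimes_uY^{b_u})\psi_{\mathcal C}$ in the frame $\bm R$.

\begin{lemma}\label{lem:rm}
As $\ell\to\infty$, the following bounds hold uniformly. (i) If $R_u=Y^{f_u}$ with $f_u\in\{0,1\}$, and $u\mapsto f_u+b_u$ is affine over $\Ft$, then $c(\bm R;\bm b)\le(\frac12+o(1))k\ln2$. (ii) For every $\bm R\in SO(3)^k$, the average of $c(\bm R;\bm b)$ over all $\bm b$ is at least $(1-o(1))k\ln2$.
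\end{lemma}

A \emph{constraint} $e=(v_u,b_u)_u$ specifies, for each $u\in\Ft^\ell$, a bit $b_u$ and a variable $v_u\in\mathcal V_u$, where the sets $\mathcal V_u$ are disjoint. For a set $I$ of positions, put $\chi_I(\bm b)=(-1)^{\sum_{u\in I}b_u}$.

\begin{lemma}\label{lem:pcp}
For fixed $\ell$ and $\gamma>0$, it is NP-hard to distinguish the following cases for a list of constraints.

(Y) Some assignment $f$ of bits to the variables makes $u\mapsto f(v_u)+b_u$ affine for at least a fraction $1-\gamma$ of the constraints.

(N) For every nonempty $I$ and all $g_u:\mathcal V_u\to[-1,1]$,
\begin{equation}
\Big|\Ex_e\,\chi_I(\bm b)\prod_{u\in\Ft^\ell}g_u(v_u)\Big|\le\gamma.
\label{eq:bias}
\end{equation}
\end{lemma}

Lemma~\ref{lem:rm} is proved in Appendix~\ref{app:rm}. Lemma~\ref{lem:pcp} is essentially due to Chan~\cite{chan}. We need the form in which functions $g_u$ with $u\notin I$ are also allowed, and we derive it by his construction in Appendix~\ref{app:pcp}.

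\medskip
\noindent\emph{Proof of Theorem~\ref{thm:hard}.} (i) Take a list of $M$ constraints. Introduce a qubit for each variable and a tag qubit for each constraint. Let $\hat O_e$ be the operator on the qubits $v_u$ with coefficient vector $(\bigotimes_uY^{b_u})\psi_{\mathcal C}$, and set
\begin{equation}
\hat O=M^{-1/2}\sum_e\hat\sigma^z_e\otimes\hat O_e.
\end{equation}
This list has at most $2^kM$ strings, of mass $k+1$. The tags make the $M$ patterns distinct, and they contribute no flavour entropy in the computational frame. Thus $S^*_\fl$ is the minimum of $\Ex_e\,c(\bm R_e;\bm b)$ over the frames of the variables, where $\bm R_e=(R_{v_u})_u$.

In case (Y), choose $R_v=Y^{f(v)}$. For $\gamma\le1/k$, Lemma~\ref{lem:rm}(i) and $c\le k\ln3$ give $S^*_\fl\le(\frac12+o(1))k\ln2$.

In case (N), expand $c(\bm R;\bm b)=\sum_Ic_I(\bm R)\chi_I(\bm b)$. The coefficients are continuous and bounded by $k\ln3$. Partition $SO(3)$ into $J$ cells, with $J$ depending only on $k$, such that every $c_I$ varies by at most $2^{-k}$ on each product of cells. Fix any frame and apply Eq.~\eqref{eq:bias} with $g_u(v)$ the indicator that $R_v$ lies in a given cell. Summing over the $J^k$ products of cells and over $I\ne\emptyset$ gives
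\[
\big|\Ex_e[c(\bm R_e;\bm b)-c_\emptyset(\bm R_e)]\big|\le1+2^kJ^k\gamma\,k\ln3,
\]
which is at most $2$ for small enough $\gamma$. Since $c_\emptyset$ is the average of $c$ over $\bm b$, Lemma~\ref{lem:rm}(ii) gives $S^*_\fl\ge(1-o(1))k\ln2$. Choosing first $\ell$ and then $\gamma$ proves (i).

(ii) Use $t=\lceil B\ln M\rceil$ disjoint copies of the variable qubits, and replace each $\hat O_e$ by $\hat O_e^{\otimes t}$. For constant $B$ the list has polynomial length. Every flavour state is a product over the copies, so the minimal Pauli entropy is $\ln M+tS^*_\fl$, with $S^*_\fl$ the single-copy value. The gap ratio approaches that of (i) as $B$ grows. $\square$

\section{Conclusions}
The best local frame is defined by an optimisation that couples all qubits, yet its flavour entropy is determined within a factor $1+\sqrt2$ by independent single-site problems. This gives a computable floor that is tight up to a constant, and a frame with a guarantee for every operator. The same construction applies to bases that mix the identity with the flavours, and to state vectors (Appendix~\ref{app:general}).

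The guarantees concern the Shannon entropy of the operator held at one step of a simulation. They reach $N_\varepsilon$ only through Markov's inequality, and they do not bound the truncation error accumulated along a circuit. A constant factor in entropy is also too coarse to predict the constant-factor memory savings reported in Ref.~\cite{fapp}. We have not tested either rule numerically. Three questions remain open: the exact threshold between $2$ and $1+\sqrt2$, a constant factor at cost linear in $N$, and an update of the site costs that can be merged into each gate, as in FAPP.

\appendix

\section{Bounds from the conditional polarisation}
\label{app:pol}
We prove Theorem~\ref{thm:pol}. Fix a pattern and a frame, and write $3\times3$ matrices in that frame. Let $Z_j$ denote the outcome of the icosahedral measurement on site $j$.

\emph{Lower bound.}---Fix the order and number the sites $1,\dots,m$ accordingly. The quantities $D_t=S(X_{>t}|Z_{\le t})$ satisfy $D_0=S(X_{\bm n})$ and $D_m=0$. By the chain rule,
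\begin{equation}
\begin{aligned}
D_{t-1}-D_t={}&S(X_t|X_{>t}Z_{<t})\\
&+I(Z_t:X_{>t}|Z_{<t}),
\end{aligned}
\label{eq:drop}
\end{equation}
where $I$ is the mutual information. The two terms refer to two alternative measurements of site $t$, which give the same marginal on $X_{>t}Z_{<t}$.

Condition on $Z_{<t}$. All measurements have rank one, so each value of $X_{>t}$ leaves site $t$ in a pure state $\bm w\in\mathbb R^3$, with $\Ex\,\bm w\bm w^{\mathsf T}=\tilde C_t$. Put $\Delta=\bm w\bm w^{\mathsf T}-\tilde C_t$. Using $1-y\le-\ln y$,
\begin{equation}
\begin{aligned}
1-\sum_a(\tilde C_t)_{aa}^2&=\Ex\Big[1-\sum_aw_a^4\Big]+\Ex\sum_a\Delta_{aa}^2\\
&\le S(X_t|X_{>t})+\Ex\,\Tr\Delta^2.
\end{aligned}
\label{eq:gini}
\end{equation}

The six projectors $\bm a_i\bm a_i^{\mathsf T}$ have pairwise overlaps $1/5$ and form a basis of the symmetric matrices. Expanding the traceless matrix $\Delta$ in this basis gives $\sum_i(\bm a_i^{\mathsf T}\Delta\bm a_i)^2=\frac45\Tr\Delta^2$. Let $p_i$ and $\bar p_i$ be the probabilities of $Z_t=i$ in the states $\bm w$ and $\tilde C_t$. Both are at most $1/2$, so Taylor's theorem gives $p_i\ln(p_i/\bar p_i)-p_i+\bar p_i\ge(p_i-\bar p_i)^2$. Therefore
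\[
I(Z_t:X_{>t})\ge\Ex\sum_i(p_i-\bar p_i)^2=\tfrac15\,\Ex\,\Tr\Delta^2.
\]
After averaging over $Z_{<t}$, Eqs.~\eqref{eq:drop} and \eqref{eq:gini} yield $\Ex[1-\sum_a(\tilde C_t)^2_{aa}]\le5(D_{t-1}-D_t)$. Summing over $t$ and averaging over orders and patterns proves the lower bound.

\emph{Upper bound.}---Generate the order from uniform times, and let $B$ be the set of sites with time below $q$ and $A$ its complement. Define $\tilde G(q)=\sum_j\Ex\,S(X_j|Z_T)$, with $T$ a $q$-subset of $\bm n\setminus\{j\}$, and $F(q)=\int_0^q\tilde G$. Holevo's bound, and the fact that dephasing cannot lower the entropy, give
\begin{align*}
I(X_A:Z_B)&=\sum_{j\in B}I(X_A:Z_j|Z_{T_j})\\
&\le\sum_{j\in B}\Ex\,\mathcal S(\tilde C_j)\le\sum_{j\in B}S(X_j|Z_{T_j}).
\end{align*}
The average of the last sum over the times is $F(q)$. Also, $S(X_A)\le I(X_A:Z_B)+\sum_{j\in A}S(X_j|Z_B)$. With Eq.~\eqref{eq:shearer} and $H=S(X_{\bm n})$, we obtain $(1-q)H\le F(q)+(1-q)F'(q)$, that is,
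\[
\frac{d}{dq}\,\frac{F(q)}{1-q}\ge\frac{H}{1-q}.
\]
Integrating from $0$ to $1-1/e$ gives $H\le eF(1-1/e)\le eF(1)$.

Now $F(1)$ is the expected sum of the Shannon entropies of the diagonals of the $\tilde C_j$. A distribution $p$ on three symbols has entropy at most $f(\max_ap_a)\le f(\sum_ap_a^2)$, because $f$ decreases on $[1/3,1]$. Averaging over patterns and using the concavity of $f$ proves the upper bound.

\emph{Finding the frame.}---The term of site $j$ in $\mm\tilde\kappa$ is the contraction of $\Ex[\tilde C_j\otimes\tilde C_j]$ with $\sum_{\bm r}\bm r^{\otimes4}$, summed over the columns $\bm r$ of $R_j$. We estimate this $81$-entry tensor from $K$ runs. Its mean squared Frobenius error is at most $p_j/K$, where $p_j=\Tr\,C_j$ and $\sum_jp_j=\mm$. The expected error in $\tilde\kappa$, maximised over frames, is thus at most $3\sqrt{L/(K\mm)}$.

The term of site $j$ has Lipschitz constant $\mathcal O(p_j)$ in $R_j$. We maximise its estimate over a net of $\mathcal O(\eta^{-3})$ rotations and take $K=\mathcal O(L/(\mm\eta^2))$. By Markov's inequality, with probability at least $9/10$ the resulting frame has $\tilde\kappa(W)\ge\max_V\tilde\kappa(V)-\eta$. The lower bound in Eq.~\eqref{eq:pol}, applied to the best frame, gives $1-\tilde\kappa(W)\le x$. The upper bound and $f(1-x)\le x\ln(2e/x)$ then give Eq.~\eqref{eq:log}.

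To measure one site, we group the strings by their content elsewhere with a hash table, read off $\tilde C_j$, and contract the site with the sampled axis. The list never grows, so a run takes $\mathcal O(N\mm)$ operations on strings on average. For a matrix product, drawing the pattern and measuring the flavours involve only single-site projections. These do not increase $\chi$, and a run costs $\mathcal O(L^2\chi^3)$.

\section{Reed--Muller flavour states}
\label{app:rm}
We prove Lemma~\ref{lem:rm}. Each site of $\psi_{\mathcal C}$ is a qubit, spanned by the flavours $x$ and $z$. Let $\rk(A)$ be the dimension of the restriction of $\mathcal C$ to a set $A$ of sites. The code is self-dual, of dimension $k/2$, so $\psi_{\mathcal C}$ is invariant under Hadamard gates on all sites. Measuring $A$ entirely in the standard basis, or entirely in the Hadamard basis, thus gives entropy $\rk(A)\ln2$.

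(i) Up to signs and relabelling, site $u$ is measured in the standard basis if $f_u+b_u=0$ and in the Hadamard basis otherwise. If this affine function is constant, the entropy is $(k/2)\ln2$. Otherwise its two level sets are affine hyperplanes. On each of them $\mathcal C$ restricts to the polynomials of degree at most $d=(\ell-1)/2$ in $2d$ variables. By subadditivity,
\[
\frac{c}{\ln2}\le2\sum_{i=0}^{d}\binom{2d}{i}=\frac k2+\binom{2d}{d}=\Big(\frac12+o(1)\Big)k.
\]

(ii) Consider one site. Let $\bm w_a$ be the projections of the three columns of $R_u$ on the $xz$ plane, and let $n_a$ be their $y$ components. For $b_u=0$ and $b_u=1$ the qubit undergoes the rank-one measurements $X$ and $X'$ with vectors $\bm w_a$ and $Y^{-1}\bm w_a$, respectively. We claim that
\begin{equation}
|\bm w_a\cdot Y^{-1}\bm w_{a'}|\le1/\sqrt2.
\label{eq:overlap}
\end{equation}
For $a=a'$ the left-hand side is $|\bm w_a|^2/\sqrt2$. For $a\ne a'$, let $a''$ be the third index. Orthonormality of the columns gives $\bm w_a\cdot\bm w_{a'}=-n_an_{a'}$ and $|\bm w_a\times\bm w_{a'}|=|n_{a''}|$. The left-hand side is then at most $(|n_an_{a'}|+|n_{a''}|)/\sqrt2$, and
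\[
|n_an_{a'}|+|n_{a''}|\le\tfrac12(1-n_{a''}^2)+|n_{a''}|\le1.
\]

We use the uncertainty relation with quantum memory in the form of Ref.~\cite{franklieb}: if two measurements of a system $u$ have elements $M_a,M'_{a'}$ with $\Tr[M_aM'_{a'}]\le\omega$, then $S(X|Q)+S(X'|Q)\ge S(u|Q)-\ln\omega$ for any side information $Q$. By Eq.~\eqref{eq:overlap} we may take $\omega=1/2$, so
\[
\tfrac12\big[S(XQ)+S(X'Q)\big]\ge\tfrac12\big[S(uQ)+S(Q)\big]+\tfrac12\ln2.
\]
In words, we may replace the random choice between $X$ and $X'$ by a random choice between keeping and discarding the qubit, and this lowers the mean entropy by at least $\frac12\ln2$. Doing so at each site in turn gives
\begin{equation}
\Ex_{\bm b}\,c(\bm R;\bm b)\ge\tfrac k2\ln2+\Ex\,S(T),
\label{eq:hybrid}
\end{equation}
where $T$ is a $\frac12$-subset of the sites.

The Schmidt spectrum of $\psi_{\mathcal C}$ is flat, with one term for each coset of the subcode spanned by the words supported on $T$ or on $T^c$. Hence $S(T)=[\rk(T)+\rk(T^c)-k/2]\ln2$. Reed--Muller codes achieve capacity on the erasure channel under block decoding~\cite{kudekar}. For our rate-$\frac12$ codes this means that, for every fixed $q>1/2$, a $q$-subset has rank $k/2$ with probability tending to one. Thinning it to a $\frac12$-subset removes $(q-\frac12)k$ sites on average, so $\Ex\,\rk(T)\ge k/2-o(k)$. Thus $\Ex\,S(T)\ge(\frac12-o(1))k\ln2$, and Eq.~\eqref{eq:hybrid} proves (ii).

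\section{The constraint problem}
\label{app:pcp}
We prove Lemma~\ref{lem:pcp}. The test and the direct sum are those of Chan~\cite{chan}, the decoding follows H\aa stad~\cite{hastad}, and the blockwise replacement follows Refs.~\cite{ow,chan}.

A label-cover instance is a bipartite graph whose edges $(\alpha,\beta)$ carry maps $\pi:\{1,\dots,Q'\}\to\{1,\dots,Q\}$. A labelling satisfies an edge if $\pi$ sends the label of $\beta$ to that of $\alpha$. For every $\zeta>0$ there are constants $Q,Q'$ for which it is NP-hard to distinguish fully satisfiable instances from those where at most a fraction $\zeta$ of the edges can be satisfied~\cite{almss,raz}.

\emph{The test.}---We first construct constraints for which Eq.~\eqref{eq:bias} holds whenever $0\in I$. Draw an edge and uniform vectors $x\in\Ft^Q$ and $y_1,\dots,y_\ell\in\Ft^{Q'}$. Set
\[
z_0=x,\qquad z_u=x\circ\pi+\sum_iu_iy_i\quad(u\ne0).
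\]
Flip every bit of every $z_u$ independently with probability $\nu<1/2$, obtaining $z'_u$. Let $b_u$ be the first bit of $z_u'$. The variable $v_u$ consists of the position $u$, a vertex ($\alpha$ for $u=0$ and $\beta$ otherwise), and the vector $z_u'+b_u(1,\dots,1)$.

Given a satisfying labelling, let $f(v_u)$ be the bit of this vector at the label of the vertex. Then $f(v_u)+b_u$ is the corresponding bit of $z'_u$. It is affine in $u$ unless one of $k$ particular bits was flipped, which has probability at most $k\nu$.

\emph{Soundness.}---Suppose that at most a fraction $\zeta$ of the edges can be satisfied, and let $0\in I$. The expression averaged in Eq.~\eqref{eq:bias} has the form $\prod_uF_u(z_u')$, where $|F_u|\le1$ and $F_u$ depends on the edge only through its own vertex. Complementing $z_0'$ flips $b_0$ and preserves $v_0$, so $F_0$ has mean zero. Averaging over the flips replaces $F_u$ by a function $G_u$ with $|G_u|\le1$ and Fourier coefficients $\hat G_u(\Lambda)=(1-2\nu)^{|\Lambda|}\hat F_u(\Lambda)$.

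Fix the edge. Block $t$ consists of $x(t)$ and the bits of the $y_i$ at the positions $\pi^{-1}(t)$. Different blocks are independent. Write $G_u=G_{u,t}+\Delta_{u,t}$, where $G_{u,t}$ is the average of $G_u$ over its arguments in block $t$, and put $w_{u,t}=\Ex\,\Delta_{u,t}^2$.

Now replace the bits of $z_0$, one at a time, by fresh uniform bits. At the end, $\Ex\prod_uG_u=0$. Step $t$ lowers this expectation by $\Ex[\Delta_{0,t}\prod_{u\ne0}G_u]$, evaluated before the step. Expand the product to first order in the $\Delta_{u,t}$ with $u\ne0$. The terms of order zero and one have zero mean, because $\Delta_{0,t}$ averages to zero over $x(t)$, which is independent of any single $z_u$ within block $t$. Since $G_{u,t}$ and $G_u$ lie in $[-1,1]$, the Taylor remainder is at most $k\sum_{u\ne0}\Delta_{u,t}^2$ in absolute value. At every stage each $z_u$ with $u\ne0$ is uniform and independent of $z_0$, so $\Ex[|\Delta_{0,t}|\Delta_{u,t}^2]\le w_{0,t}^{1/2}w_{u,t}$. Therefore
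\begin{equation}
\Big|\Ex\prod_uG_u\Big|\le k\sum_{u\ne0}\sum_tw_{0,t}^{1/2}\,w_{u,t}.
\label{eq:lindeberg}
\end{equation}

Fix $u\ne0$. The inequality $|\Lambda|(1-2\nu)^{2|\Lambda|}\le1/\nu$ and Parseval's identity give $\sum_tw_{u,t}\le1/\nu$. Label each vertex $\alpha$ by drawing a set $\Lambda$ with probability $\hat F_0(\Lambda)^2$ and then a uniform element of it, using an arbitrary label if no nonempty set is drawn. Label each $\beta$ in the same way with $F_u$. By the same inequality, $\alpha$ receives the label $t$ with probability at least $\nu w_{0,t}$, and $\beta$ receives a label in $\pi^{-1}(t)$ with probability at least $\nu w_{u,t}$. The average of $\sum_tw_{0,t}w_{u,t}$ over edges is thus at most $\zeta/\nu^2$. By the Cauchy--Schwarz inequality, the average of Eq.~\eqref{eq:lindeberg} over edges is at most $k^2\nu^{-3/2}\zeta^{1/2}$.

\emph{The direct sum.}---Translations of $\Ft^\ell$ preserve affine functions, so the construction works with any position $u_0$ in the role of $0$. Draw one constraint independently from each of these $k$ constructions. Let $v_u$ be the tuple of their variables at position $u$, and $b_u$ the sum of their bits. In the satisfiable case, summing the $k$ assignments gives an affine function with probability at least $1-k^2\nu$. In the other case, given $I\ne\emptyset$, pick $u_0\in I$ and condition on the other $k-1$ constraints. The bound $k^2\nu^{-3/2}\zeta^{1/2}$ then applies to the remaining one.

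Choose $\nu\le\gamma/k^2$ to be a power of $1/2$, and then $\zeta$ small enough. The distribution of constraints is uniform on a list of polynomial length, with repetitions, and the lemma follows.

\section{General local bases}
\label{app:general}
The proof of Theorem~\ref{thm:floor} uses only a pure state and an orthonormal basis at each site. We may therefore apply it to the whole coefficient vector in $(\mathbb R^4)^{\otimes L}$, without splitting it into patterns, and allow arbitrary bases $Q_j\in O(4)$. Reference~\cite{fapp} bounds the entropy in such bases from below by the operator entanglement, and leaves open how to choose them. Algorithm~\ref{alg}, with a net on $O(4)$, finds in polynomial time bases whose entropy is at most $1+\sqrt2$ times the minimum over $O(4)^L$, plus $\eta$.

With a net on $U(d)$ for fixed $d$, the same argument applies to a state of qudits given as a list of amplitudes. It selects the local bases of the sparse-state simulation of Ref.~\cite{bass} with this guarantee, and it approximates the minimal measurement entropy of Refs.~\cite{bravyi,chernyavskiy} within the same factor.

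\end{document}
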